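\documentclass[12pt,reqno]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\|#1\|}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Boundedness of stable solutions: a short proof]{A short proof of the boundedness of stable solutions to equations involving the $p$-Laplacian}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Miraglio's $L^\infty$ estimates for stable solutions to $-\Delta_pu=f(u)$, where $f$ is an arbitrary $C^1$ function. It consists of one test function, one application of the divergence theorem, and the sign of two explicit numbers. No Hardy or Sobolev inequality on level sets is used, and no information on second derivatives across the critical set is needed. The argument works for $n<p+\min\{2+2\sqrt{p-1},\,4p/(p-1)\}$. This range contains the original one, and is the optimal range when $p\geq4$. In the radial case the same computation gives the optimal range for all $p>1$.
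\end{abstract}

\maketitle

\section{Introduction}

Let $n\geq2$, $p\in(1,+\infty)$, and $f\in C^1(\R)$. In a bounded domain $\Omega\subset\R^n$ we study the equation
\begin{equation}\label{eq}
-\Delta_pu=-\dv(\abs{\nabla u}^{p-2}\nabla u)=f(u)\qquad\text{in }\Omega,
\end{equation}
both on its own and as part of the Dirichlet problem
\begin{equation}\label{Dir}
-\Delta_pu=f(u)\ \text{ in }\Omega,\qquad u>0\ \text{ in }\Omega,\qquad u=0\ \text{ on }\partial\Omega.
\end{equation}
A weak solution $u\in W^{1,p}(\Omega)$ is called \emph{regular} if $f(u)\in L^\infty(\Omega)$. Such a solution belongs to $C^1(\Omega)$ \cite{DiB,T}, and to $C^1(\overline\Omega)$ if it solves \eqref{Dir} in a smooth domain \cite{L}. It is of class $C^2$ in the open set
\[
G:=\{x\in\Omega:\nabla u(x)\neq0\},
\]
where the equation does not degenerate; see \cite[Corollary 2.2]{DS}. We call $u$ \emph{stable} if
\begin{equation}\label{stab}
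\int_Gf'(u)\xi^2\,dx\leq\int_G\Big(\abs{\nabla u}^{p-2}\abs{\nabla\xi}^2+(p-2)\abs{\nabla u}^{p-4}(\nabla u\cdot\nabla\xi)^2\Big)\,dx
\end{equation}
for all $\xi\in C^1_c(G)$. By mollification, \eqref{stab} then holds for Lipschitz functions with compact support in $G$. The usual definition \cite{CasSa,M} requires \eqref{stab} on a weighted Sobolev space that contains $C^1_c(G)$, so our results apply to all solutions that are stable in that sense.

The purpose of this note is to give a simpler proof of the a priori bounds of Miraglio \cite[Theorem 1.1]{M}, whose interior part holds for every nonlinearity, regardless of its sign. The simplification also enlarges the admissible range of dimensions.

\subsection{Available results}

For $p=2$ and arbitrary $f$, Cabr\'e \cite{C} obtained an $L^\infty$ bound for $n\leq4$. He later \cite{C1} gave a second proof, based on a Hardy inequality on the level sets of $u$. Cabr\'e, Figalli, Ros-Oton, and Serra \cite{CFRS} reached the optimal dimension $9$ for $f\geq0$. The sign condition was removed by Peng, Zhang, and Zhou \cite{PZZ} for $n\leq5$, and recently by Huang, Zhou, and Zou \cite{HZZ} for $n\leq9$. The last paper also contains a short proof for $p=2$ and $n\leq5$ that uses rotational derivatives.

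For general $p$, an example of Garc\'ia Azorero, Peral, and Puel \cite{GPP} shows that boundedness can be expected only if
\begin{equation}\label{optimal}
n<p+\frac{4p}{p-1}.
\end{equation}
Cabr\'e, Capella, and Sanch\'on \cite{CCaSa} proved that \eqref{optimal} suffices for radial solutions, and Castorina and Sanch\'on \cite{CasSa} treated nonradial solutions for $n\leq p+2$. Miraglio \cite{M} adapted the method of \cite{C1} and established interior and global bounds when
\begin{equation}\label{Mcond}
n\geq4\ \text{ and }\ n<\tfrac12\Big(\sqrt{(p-1)(p+7)}+p+5\Big),
\qquad\text{or}\qquad n=3\ \text{ and }\ p<3.
\end{equation}
For problem \eqref{Dir} in a ball he covered all of \eqref{optimal} except $n=2$, $p\geq3$. His proof imports the Hardy inequality of \cite{C1} and the geometric stability inequality of Farina, Sciunzi, and Valdinoci \cite{FSV}. It combines them through several absorption arguments, and ends with the study of a cubic inequality in $n$.

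Afterwards, Cabr\'e, Miraglio, and Sanch\'on \cite{CMS} proved an interior H\"older estimate under \eqref{optimal} if $p\geq2$, and for $n<5p$ if $p<2$. They use two test functions, higher integrability of the gradient, and a compactness argument; see Luo \cite{Luo} for variable coefficients. These two papers require $f\geq0$, while \cite{PZZ,HZZ} concern $p=2$. Thus none of them contains the theorem of \cite{M}.

\subsection{Main result and strategy of the proof}

For $\delta>0$ we write
\[
K_\delta:=\{x\in\Omega:\dist(x,\partial\Omega)\geq\delta\}.
\]

\begin{theorem}\label{thm}
Let $f\in C^1(\R)$, and let $u$ be a regular stable solution to \eqref{eq} in a bounded domain $\Omega\subset\R^n$. Suppose that
\begin{equation}\label{cond}
2\leq n<p+\min\Big\{2+2\sqrt{p-1},\ \frac{4p}{p-1}\Big\}.
\end{equation}
\begin{itemize}
\item[(i)] For each $\delta>0$ there is $C=C(\Omega,\delta,p)$ such that
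\begin{equation}\label{interior}
\norm{u}_{L^\infty(K_\delta)}\leq C\big(\norm{u}_{L^1(\Omega)}+\norm{\nabla u}_{L^p(\Omega\setminus K_\delta)}\big).
\end{equation}
\item[(ii)] Suppose also that $\Omega$ is smooth and strictly convex, that $u$ solves \eqref{Dir}, and that $f>0$ in $(0,+\infty)$. Then there is $C=C(\Omega,p)$ such that
\begin{equation}\label{global}
\norm{u}_{L^\infty(\Omega)}\leq C\norm{u}_{L^1(\Omega)}.
\end{equation}
\item[(iii)] If the domain in \textnormal{(ii)} is a ball, then \eqref{interior} and \eqref{global} remain true with \eqref{cond} replaced by \eqref{optimal}.
\end{itemize}
\end{theorem}

\begin{remark}
Theorem \ref{thm} contains \cite[Theorem 1.1]{M}.\footnote{In part (iii) of that theorem the Dirichlet condition is carried over from part (ii). It is used in \cite{M} to obtain radial symmetry, and the global bound is false without it.} Indeed, the number $\sqrt{(p-1)(p+7)}$ is smaller than both $p+3$ and $p-1+\sqrt{8(p-1)}$. Hence \eqref{Mcond} implies
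\[
n<p+\min\big\{2+\sqrt{2(p-1)},\,4\big\},
\]
and so it implies \eqref{cond}. Moreover, the global bound in \cite{M} is allowed to depend on $f$. The linear form \eqref{global} appears in \cite[Corollary 1.2]{CMS}.

For $p=2$, condition \eqref{cond} means $n\leq5$, as in \cite{PZZ}. For $p\geq4$ it coincides with the optimal condition \eqref{optimal}.
\end{remark}

As in \cite{C1,M}, we deduce the theorem from a weighted gradient bound.

\begin{proposition}\label{prop}
Let $u$ be a regular stable solution to \eqref{eq}, and assume \eqref{cond}. There is an exponent $\alpha>n-p$, depending only on $n$ and $p$, such that
\begin{equation}\label{weighted}
\int_\Omega\abs{\nabla u}^p\abs{x-y}^{-\alpha}\,dx\leq C\int_{\Omega\setminus K_\delta}\abs{\nabla u}^p\,dx
\end{equation}
for all $\delta>0$ and $y\in K_\delta$, with $C=C(\Omega,\delta,p)$. If $u$ is radially symmetric about $y$, it is enough to assume \eqref{optimal}.
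\end{proposition}

The proposition comes from a single inequality, in which neither $f$ nor the second derivatives of $u$ appear. In $G$ we set
\[
w:=\abs{\nabla u},\qquad\nu:=\nabla u/w,\qquad\partial_\nu:=\nu\cdot\nabla.
\]
For a vector field $X$ we write
\[
X_\nu:=X\cdot\nu,\qquad X_T:=X-X_\nu\nu,\qquad\dv_TX:=\dv X-\nu\cdot\partial_\nu X,
\]
and for a function $\eta$ we write $\nabla_T\eta:=(\nabla\eta)_T$. Finally, let
\begin{align*}
\D(\eta,X):={}&2\dv_T(\eta^2X)-\eta^2\big((n-1)X_\nu^2+(p-1)\abs{X_T}^2\big)\\
&-(p-1)(\partial_\nu\eta)^2-\abs{\nabla_T\eta}^2.
\end{align*}

\begin{lemma}\label{lem}
Let $u$ be a regular stable solution to \eqref{eq}. Then
\[
\int_G\abs{\nabla u}^p\,\D(\eta,X)\,dx\leq0\qquad\text{for all }\eta\in C^1_c(\Omega)\text{ and }X\in C^1(\Omega;\R^n).
\]
\end{lemma}

To obtain \eqref{weighted} at $y=0$, we only have to make $\D$ larger than a multiple of $\abs{x}^{-\alpha}$ away from $\partial\Omega$. The main choice is $\eta=\abs{x}^{1-\alpha/2}$ and $X=x/\abs{x}^2$. Then $\abs{x}^\alpha\D$ is a convex combination of two constants, attained when $\nu$ is parallel and when it is orthogonal to $x$. These two constants give the two bounds in \eqref{cond}, and a radial solution sees only the first. No term has to be absorbed.

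The ingredients of the lemma have the following origins. The test function $\abs{\nabla u}\eta$ is due to Sternberg and Zumbrun \cite{SZ}, and inequality \eqref{SZ} below is a form of the one in \cite{FSV}. We derive it in a few lines by truncating $\abs{\nabla u}$; other cut-offs of the critical set are used in \cite{DS,CMS}. The power weight and the tangential integration by parts come from \cite{C1}. The closest argument to ours is that of \cite{PZZ} for $p=2$, where Young's inequality is applied pointwise, separately to a normal and a tangential term. Lemma \ref{lem} carries out this idea for all $p$ and all $X$, and bypasses the Hessian computations and the Pohozaev-type identity of that paper.

Apart from the regularity recalled above, we quote only the classical potential estimate \eqref{GT} and, for problem \eqref{Dir}, the moving planes theorem stated in Appendix \ref{app}. None of these facts involves stability or restricts the dimension.

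\section{Proof of the \texorpdfstring{$L^\infty$}{L-infinity} estimates}

\begin{proof}[Proof of Lemma \ref{lem}]
All integrals are over $G$. At each point of $G$ we use the scalar product
\[
\langle a,b\rangle_*:=a\cdot b+(p-2)a_\nu b_\nu,\qquad\abs{a}_*^2=\abs{a_T}^2+(p-1)a_\nu^2.
\]
Complete $\nu$ to an orthonormal basis $e_1,\dots,e_{n-1},\nu$. Since $\abs{\nu}=1$, the vector $\partial_\nu\nu$ is orthogonal to $\nu$, and $H:=\dv\nu=\sum_{j<n}e_j\cdot\partial_{e_j}\nu$. Therefore
\begin{equation}\label{S}
S:=\sum_{i=1}^n\abs{\nabla\nu_i}_*^2
=\sum_{j<n}\abs{\partial_{e_j}\nu}^2+(p-1)\abs{\partial_\nu\nu}^2
\geq\frac{H^2}{n-1}+(p-1)\abs{\partial_\nu\nu}^2.
\end{equation}
For $\e>0$ let $v:=(w-\e)_+$. The function $v\eta$ is Lipschitz and has compact support in $G$.

\smallskip
\emph{Step 1: the test function.} Since $u\in C^2(G)$, we may test \eqref{eq} with $\partial_i\varphi$, where $\varphi\in C_c^\infty(G)$, and integrate by parts. This gives
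\[
\int w^{p-2}\langle\nabla\partial_iu,\nabla\varphi\rangle_*\,dx=\int f'(u)\,\partial_iu\,\varphi\,dx,
\]
which extends to Lipschitz $\varphi$ with compact support in $G$. Take $\varphi=v\eta^2\nu_i$ and sum over $i$. As $\partial_iu=w\nu_i$ and $\sum_i\nu_i\nabla\nu_i=0$, we get
\[
\int w^{p-2}\langle\nabla w,\nabla(v\eta^2)\rangle_*\,dx+\int w^{p-1}vS\eta^2\,dx=\int f'(u)\,wv\eta^2\,dx.
\]
On the other hand, $\abs{\nabla(v\eta)}_*^2=\langle\nabla w,\nabla(v\eta^2)\rangle_*+v^2\abs{\nabla\eta}_*^2$ almost everywhere. Hence \eqref{stab} with $\xi=v\eta$ reads
\[
\int w^{p-2}\langle\nabla w,\nabla(v\eta^2)\rangle_*\,dx+\int w^{p-2}v^2\abs{\nabla\eta}_*^2\,dx\geq\int f'(u)\,v^2\eta^2\,dx.
\]
We subtract, and use $wv-v^2=\e v$ and $v\leq w$, to find
\[
\int w^{p-1}vS\eta^2\,dx\leq\int w^p\abs{\nabla\eta}_*^2\,dx+\e\int\abs{f'(u)}\,w\eta^2\,dx.
\]
As $\e\downarrow0$, monotone convergence yields
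\begin{equation}\label{SZ}
\int w^pS\eta^2\,dx\leq\int w^p\abs{\nabla\eta}_*^2\,dx<+\infty.
\end{equation}

\emph{Step 2: the divergence theorem.} From $\nabla w=D^2u\,\nu=\partial_\nu(w\nu)$ we see that $\nabla_Tw=w\,\partial_\nu\nu$. For $Y:=\eta^2X$ we also have $\dv Y_T=\dv_TY-HY_\nu-Y_T\cdot\partial_\nu\nu$. Thus
\[
\dv(v^pY_T)=v^p\big(\dv_TY-HY_\nu\big)+\big(pv^{p-1}w-v^p\big)\,Y_T\cdot\partial_\nu\nu.
\]
The left-hand side has integral zero, because $v^pY_T\in C^1_c(G;\R^n)$. By \eqref{S}, the terms containing $H$ and $\partial_\nu\nu$ are bounded by $Cw^p\eta^2\sqrt S$, which is integrable by \eqref{SZ}. We may therefore let $\e\downarrow0$ by dominated convergence:
\begin{align*}
2\int w^p\dv_T(\eta^2X)\,dx
&=\int w^p\eta^2\big(2HX_\nu-2(p-1)X_T\cdot\partial_\nu\nu\big)\,dx\\
&\leq\int w^p\eta^2\big(S+(n-1)X_\nu^2+(p-1)\abs{X_T}^2\big)\,dx.
\end{align*}
In the second line we used \eqref{S} together with
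\[
2HX_\nu\leq\frac{H^2}{n-1}+(n-1)X_\nu^2,\qquad-2X_T\cdot\partial_\nu\nu\leq\abs{\partial_\nu\nu}^2+\abs{X_T}^2.
\]
Bounding the term with $S$ by \eqref{SZ} gives the lemma.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop}]
Translate so that $y=0$. For $\tau\in(0,1)$ set
\[
\rho:=\sqrt{\abs{x}^2+\tau^2},\qquad t:=x_\nu^2/\rho^2,\qquad s:=\abs{x_T}^2/\rho^2.
\]
Then $s,t\geq0$, $s+t\leq1$, and $\dv_T(\rho^{-\alpha}x)=(n-1-\alpha s)\rho^{-\alpha}$. We first find an exponent $\alpha>n-p$, a function $\psi$, and a field $X$ such that
\begin{equation}\label{pointwise}
\D(\psi,X)\geq c\rho^{-\alpha}\quad\text{in }G,\qquad\text{with }c=c(\Omega,p)>0.
\end{equation}

\textbf{Case 1, $n\geq p+2$.} Take $\psi=\rho^{1-\alpha/2}$ and $X=x/\rho^2$. Then
\begin{align*}
\rho^\alpha\D(\psi,X)
&=2(n-1-\alpha s)-(n-1)t-(p-1)s-\frac{(\alpha-2)^2}{4}\big((p-1)t+s\big)\\
&=A\,t+B\,s+2(n-1)(1-s-t),
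\end{align*}
where
\[
A=n-1-(p-1)\frac{(\alpha-2)^2}{4},\qquad B=2(n-1-\alpha)-(p-1)-\frac{(\alpha-2)^2}{4}.
\]
At $\alpha=n-p$ these numbers are
\[
A=\frac{(p-1)(n-p)}{4}\Big(p+\frac{4p}{p-1}-n\Big),\qquad B=p-1-\frac{(n-p-2)^2}{4}.
\]
Both are positive by \eqref{cond}. They remain positive for $\alpha$ slightly larger than $n-p$, and \eqref{pointwise} follows. If $u$ is radial then $s\equiv0$, so we need only $A>0$, that is, \eqref{optimal}.

\textbf{Case 2, $n<p+2$.} Fix $\alpha$ with $\max\{0,n-p\}<\alpha<\min\{2,n-1\}$, and take $\psi=1$ and $X=\lambda\rho^{-\alpha}x$ with $\lambda>0$. Then
\[
\rho^\alpha\D(\psi,X)\geq2\lambda(n-1-\alpha)-\lambda^2(n+p)(1+\diam\Omega)^{2-\alpha},
\]
which gives \eqref{pointwise} for small $\lambda$.

\smallskip
Now fix $\zeta\in C^\infty_c(\Omega)$ equal to $1$ near $K_{\delta/2}$. In $\Omega\setminus K_{\delta/2}$ we have $\delta/2\leq\rho\leq1+\diam\Omega$. There, $\rho^{-\alpha}$ and $\abs{\D(\psi\zeta,X)}$ are bounded by a constant $C(\Omega,\delta,p)$. Consequently
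\[
\D(\psi\zeta,X)\geq c\rho^{-\alpha}-C\,\mathbf 1_{\Omega\setminus K_{\delta/2}}\qquad\text{in }G.
\]
Multiply by $w^p$, integrate, and apply Lemma \ref{lem} with $\eta=\psi\zeta$. Letting $\tau\downarrow0$, we obtain \eqref{weighted}.
\end{proof}

For the Dirichlet problem we need two known consequences of the moving planes method, which hold for stable and unstable solutions alike. The first is \cite[Proposition 3.1]{CasSa} and the second is \cite[Corollary 1.1]{DS}. For completeness, Appendix \ref{app} recalls how the first one is derived.

\begin{proposition}\label{bdry}
Let $\Omega$ be bounded, smooth, and strictly convex, let $f>0$ in $(0,+\infty)$, and let $u$ be a regular solution to \eqref{Dir}. There are $\delta,\gamma>0$, depending only on $\Omega$, such that
\[
u\leq\gamma^{-1}\norm{u}_{L^1(\Omega)}\qquad\text{in }\Omega\setminus K_{3\delta}.
\]
If $\Omega$ is a ball, then $u$ is radially symmetric.
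\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm}]
Whenever \eqref{weighted} holds at $y$, H\"older's inequality and $\alpha>n-p$ give
\begin{equation}\label{potential}
\begin{split}
\int_\Omega\frac{\abs{\nabla u}}{\abs{x-y}^{n-1}}\,dx
&\leq\Big(\int_\Omega\frac{\abs{\nabla u}^p}{\abs{x-y}^{\alpha}}\,dx\Big)^{\frac1p}
\Big(\int_\Omega\abs{x-y}^{-n+\frac{\alpha-n+p}{p-1}}\,dx\Big)^{\frac{p-1}{p}}\\
&\leq C\norm{\nabla u}_{L^p(\Omega\setminus K_\delta)}.
\end{split}
\end{equation}

(i) For $y\in K_\delta$, let $\overline u$ be the average of $u$ over $B_{\delta/2}(y)$. Every $C^1$ function satisfies
\begin{equation}\label{GT}
\abs{u(y)-\overline u}\leq C(n)\int_{B_{\delta/2}(y)}\abs{\nabla u}\,\abs{x-y}^{1-n}\,dx;
\end{equation}
see \cite[Lemma 7.16]{GT}. Together with \eqref{potential}, this proves \eqref{interior}.

(ii) Take $\delta$ and $\gamma$ from Proposition \ref{bdry}, so that $0<u\leq M:=\gamma^{-1}\norm{u}_{L^1(\Omega)}$ in $\Omega\setminus K_{3\delta}$. Choose $0\leq\chi\in C^\infty_c(\Omega\setminus K_{3\delta})$ with $\chi=1$ in $K_\delta\setminus K_{2\delta}$. We test \eqref{eq} with $(M-u)\chi^p\geq0$. Since $f(u)\geq0$,
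\[
\int_\Omega\chi^p\abs{\nabla u}^p\,dx\leq pM\int_\Omega\chi^{p-1}\abs{\nabla u}^{p-1}\abs{\nabla\chi}\,dx.
\]
By H\"older's inequality, $\norm{\nabla u}_{L^p(K_\delta\setminus K_{2\delta})}\leq pM\norm{\nabla\chi}_{L^p(\Omega)}$. Next we apply \eqref{interior} in the domain $\Omega':=\{x\in\Omega:\dist(x,\partial\Omega)>\delta\}$. The points of $K_{2\delta}$ are at distance at least $\delta$ from $\partial\Omega'$, and hence
\[
\norm{u}_{L^\infty(K_{2\delta})}\leq C\big(\norm{u}_{L^1(\Omega)}+\norm{\nabla u}_{L^p(K_\delta\setminus K_{2\delta})}\big)\leq C\norm{u}_{L^1(\Omega)}.
\]
As $u\leq M$ in the rest of $\Omega$, we have \eqref{global}.

(iii) Assume \eqref{optimal}, and let $u$ be any radial regular stable solution in a ball $B_R=B_R(0)$. We may suppose $\delta\leq R$, since otherwise $K_\delta$ is empty. By Proposition \ref{prop}, estimate \eqref{potential} holds at $y=0$, so that
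\[
\sup_{B_R}u-\inf_{B_R}u\leq\int_0^R\abs{u'(r)}\,dr=\frac1{\abs{S^{n-1}}}\int_{B_R}\frac{\abs{\nabla u}}{\abs{x}^{n-1}}\,dx\leq C\norm{\nabla u}_{L^p(B_R\setminus K_\delta)}.
\]
This proves \eqref{interior} for radial solutions in balls. The solution in (iii) is radial by Proposition \ref{bdry}. Since $\Omega'$ is now a concentric ball, the proof of (ii) applies without change and gives \eqref{global}.
\end{proof}

\appendix
\section{}\label{app}

We recall here the standard derivation of the boundary estimate in Proposition \ref{bdry}, following de Figueiredo, Lions, and Nussbaum \cite{FLN} and \cite{CasSa}. It rests on the following result.

\begin{theorem}[Damascelli, Sciunzi {\cite[Theorem 1.5 and Corollary 1.1]{DS}}]\label{planes}
Let $\Omega$ be a bounded smooth domain, let $f\in C^1(\R)$ be positive in $(0,+\infty)$, and let $u\in C^1(\overline\Omega)$ be a weak solution to \eqref{Dir}. Let $e$ be a unit vector and $\mu_0\in\R$. Suppose that, for all $\mu\geq\mu_0$, the reflection of $\Omega\cap\{x\cdot e>\mu\}$ across $\{x\cdot e=\mu\}$ is contained in $\Omega$. Then $\partial_eu\leq0$ in $\Omega\cap\{x\cdot e>\mu_0\}$. Moreover, if $\Omega$ is a ball, then $u$ is radially symmetric.
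\end{theorem}

Let $N$ be the outer unit normal to $\partial\Omega$, and let $m(e):=\max_{z\in\overline\Omega}z\cdot e$. We have $N=e$ wherever this maximum is attained. By compactness, there is $h>0$ such that $N(z)\cdot e>0$ for all unit vectors $e$ and all $z\in\partial\Omega$ with $z\cdot e\geq m(e)-2h$. A segment starting in $\Omega$ with direction $-e$ therefore cannot leave $\Omega$ above the level $m(e)-2h$. Hence Theorem \ref{planes} applies with $\mu_0=m(e)-h$, for every $e$.

Let $x\in\Omega$ satisfy $\dist(x,\partial\Omega)<3\delta:=h/4$, and let $N_0$ be the normal at a nearest boundary point. By convexity, $(z-x)\cdot N_0<h/4$ for all $z\in\overline\Omega$. Thus $x\cdot e>m(e)-h/2$ whenever $\abs{e-N_0}<h/(4\diam\Omega)$. For these $e$ and for $0\leq r\leq h/2$, we conclude that $x-re\in\Omega$ and $u(x)\leq u(x-re)$. The points $x-re$ fill a cone whose volume $\gamma>0$ depends only on $\Omega$. Integrating over this cone gives $\gamma\,u(x)\leq\norm{u}_{L^1(\Omega)}$.

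\end{document}
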